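# Codes and Anticodes of Locally Separated Hamilton Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Hamilton paths of the complete graph $K_n$ are *locally separated* if their union has a vertex of degree four. Körner and Muzi showed that a pairwise locally separated family has at most $U_n=n!/(\lfloor n/2\rfloor!\,2^{\lfloor n/2\rfloor})$ members. The best known construction, due to Körner and Monti, is smaller by a factor of $2^{n/4+o(n)}$.

We close this exponential gap by showing that there are families of size at least $n^{-5/2}e^{-\sqrt n/2}U_n$. The argument extends to Hamilton cycles, and to unions required to have any number $d=o(n)$ of vertices of degree four.

We also consider families in which every union of two members contains a $K_4$. Using a signed version of the code-anticode bound and a recursive construction, we narrow the range for their growth rate from $[1.189,\,1.5]$ to $[1.206,\,1.381]$.

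## I. Introduction

Zero-error communication asks for large sets of words, any two of which can be told apart by looking at a single coordinate. Körner and Malvenuto [5] carried this question over to permutations, and Körner, Messuti, and Simonyi [6] to Hamilton paths. In the latter setting, the codewords are Hamilton paths of $K_n$, and two codewords are distinguishable when their union contains a prescribed subgraph.

The standard upper bound for such codes comes from an *anticode*, a set of paths no two of which are distinguishable. Each relabeled copy of an anticode holds at most one codeword, so a large anticode forces a small code. The method goes back to Delsarte [2] and to Frankl and Deza [3]. Whether it gives the right answer depends on the subgraph. For a triangle, Kovács and Soltész [4] proved that it does.

The case of a vertex of degree four was introduced by Körner and Muzi [8]. Here the paths through a fixed perfect matching form an anticode, and this leads to their upper bound
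$$U_n=\frac{n!}{\lfloor n/2\rfloor!\,2^{\lfloor n/2\rfloor}}=\lfloor n/2\rfloor!\;2^{n/2+o(n)}.$$
Their greedy lower bound is exponentially smaller. Körner and Monti [7] later gave an explicit code of size $\lfloor n/2\rfloor!\,2^{n/4+o(n)}$. To our knowledge this is the best lower bound to date, and the correct exponential factor has remained undetermined.

A second open case is that of the subgraph $K_4$. For this case, [6] gives a code of size $2^{\lfloor n/4\rfloor}$, and an upper bound of $(n+1)^2(3/2)^{n-1}$ derived from tripartite anticodes.

Our main result is that the bound $U_n$ is tight up to a factor of $e^{O(\sqrt n)}$. As in [8], the code is chosen greedily. The gain comes from the estimate of the number of paths that a codeword excludes. An excluded path shares a spanning forest with the codeword, and there are exponentially many such forests. However, if each forest is weighted by its own number of completions, their total weight is within a factor of $e^{O(\sqrt n)}$ of the weight of a single matching.

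For $K_4$ we improve both known bounds by exponential factors, though we do not determine the growth rate. The upper bound uses the orthogonal representations of Lovász [9]. The construction uses prefixes of unequal lengths, a device applied to colliding permutations in [5] and [1].

Section II fixes the notation. Section III contains the constructions. In Section IV we prove the upper bounds and compare them asymptotically with the constructions. Section V lists the questions that remain.

## II. Definitions and Notations

Let $[n]=\{1,\dots,n\}$ be the vertex set of $K_n$. Paths and cycles are undirected, and we write $[v_1,\dots,v_t]$ for the path visiting $v_1,\dots,v_t$ in this order. Unions and intersections of graphs are taken edge-wise, on the vertex set $[n]$.

For two Hamilton paths, or two Hamilton cycles, $x$ and $y$, let $\partial(x,y)$ denote the number of vertices of degree four in $x\cup y$.

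**Definition 1.** An *$(n,d)$ path code* is a set of Hamilton paths of $K_n$ in which $\partial(x,y)\ge d$ for all distinct $x$ and $y$. An *$(n,d)$ cycle code* is defined in the same way. Their maximal sizes are denoted by $P(n,d)$ and $C(n,d)$, respectively.

The problem of [7], [8] is to estimate $P(n,1)$. Closing a path into a cycle preserves every vertex of degree four. Deleting one edge from each of two cycles affects at most four vertices. Hence, for $d\ge1$,
$$C(n,d+4)\le P(n,d)\le C(n,d). \tag{1}$$

A *linear forest* is a graph whose components are paths. Suppose a linear forest on $[n]$ has $h$ isolated vertices and $k\ge1$ other components. By arranging the components on a circle and orienting them, we see that the forest is contained in exactly
$$(k+h-1)!\,2^{k-1} \tag{2}$$
Hamilton cycles.

We shall use two standard counts. The number of ways to choose $k$ pairwise disjoint edges is $\binom{n-k}{k}$ in a path on $n$ vertices, and $\frac{n}{n-k}\binom{n-k}{k}\le2\binom{n-k}{k}$ in a cycle on $n$ vertices. We set
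$$\sigma_n=\sum_{k=1}^{\lfloor n/2\rfloor}\binom{n-k}{k}(k-1)!\,2^{k-1}.$$

**Definition 2.** A *$K_4$-code* is a set of Hamilton paths of $K_n$ in which the union of any two distinct members contains a $K_4$. Its maximal size is denoted by $M(n)$.

A *window* is a path on four vertices. The complement of a window $W=[a,b,c,e]$ on its own vertex set is again a window, namely $\overline W=[c,a,e,b]$.

A path has at most three edges inside any set of four vertices, and it has three only if they form a window. Since $K_4$ has six edges, the union of two paths $x$ and $y$ contains a $K_4$ if and only if $W\subseteq x$ and $\overline W\subseteq y$ for some window $W$.

## III. Code Constructions

We give three constructions. The first two are greedy, and both are analyzed with the following estimate.

**Lemma 3.** *For all $n\ge4$,*
$$\sigma_n\le 2^{n/2}\,\Gamma\!\left(\tfrac n2+1\right)e^{\sqrt n/2}.$$

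*Proof:* Put $j=n-2k$. The $k$-th term of $\sigma_n$ is
$$\frac{(n-k)!\,2^{k-1}}{k\cdot j!}\le\frac{2^{n/2-1}\,2^{-j/2}}{j!}\int_0^\infty t^{(n+j)/2}e^{-t}\,dt .$$
Summing the right-hand side over all integers $j\ge0$ gives
$$\sigma_n\le2^{n/2-1}\int_0^\infty t^{n/2}e^{-t+\sqrt{t/2}}\,dt .$$
Let $u=1/(2\sqrt n)\le1/4$. By the inequality of arithmetic and geometric means, $\sqrt{t/2}\le\sqrt n/4+ut$. Therefore
$$\sigma_n\le2^{n/2-1}\,e^{\sqrt n/4}\,\Gamma\!\left(\tfrac n2+1\right)(1-u)^{-n/2-1}.$$
Since $-\ln(1-u)\le u+u^2$, we have
$$(1-u)^{-n/2-1}\le\tfrac43\,e^{\sqrt n/4+1/8}<2e^{\sqrt n/4},$$
and the claim follows. ∎

**Construction 1.** List the $(n-2)!$ Hamilton paths with endpoints $1$ and $n$. While the list is nonempty, move one of its members $x$ into the code, and discard every remaining $y$ with $\partial(x,y)=0$.

**Theorem 4.** *For $n\ge4$, Construction 1 gives an $(n,1)$ path code of size at least*
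$$\frac{(n-2)!}{\sigma_n}\ge n^{-5/2}e^{-\sqrt n/2}\,U_n .$$

*Proof:* The output is clearly a code. We show that each step removes at most $\sigma_n$ paths from the list.

Let $y\ne x$ be discarded when $x$ is chosen, and suppose $k\ge1$ edges of $x$ are missing from $y$. If two of these edges shared a vertex, that vertex would be interior to both paths and would have degree four in $x\cup y$. Thus the missing edges are pairwise disjoint, and there are $\binom{n-k}{k}$ ways to choose them.

Deleting these edges cuts $x$ into $k+1$ subpaths, all of which appear in $y$. The subpaths containing $1$ and $n$ must come first and last in $y$, and their orientations are forced. The other $k-1$ subpaths can be ordered and oriented in $(k-1)!\,2^{k-1}$ ways. Summing over $k$ gives $\sigma_n$, and the term $k=1$ also accounts for $x$ itself. The code therefore has at least $(n-2)!/\sigma_n$ members.

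Now let $m=\lfloor n/2\rfloor$. By log-convexity, $\Gamma(m+\frac32)\le m!\sqrt{m+1}$. So for $n$ of either parity,
$$2^{n/2}\,\Gamma\!\left(\tfrac n2+1\right)\le2^m\,m!\,\sqrt{n+1}.$$
Lemma 3 then gives
$$\frac{(n-2)!}{\sigma_n}\ge\frac{e^{-\sqrt n/2}\,U_n}{n(n-1)\sqrt{n+1}}\ge n^{-5/2}e^{-\sqrt n/2}\,U_n,$$
where the last step uses $(n-1)^2(n+1)\le n^3$. ∎

For larger $d$ it is more convenient to work with cycles, for which $\partial(x,y)$ is exactly the number of isolated vertices of $x\cap y$.

**Construction 2.** List all $(n-1)!/2$ Hamilton cycles. While the list is nonempty, move one of its members $x$ into the code, and discard every remaining $y$ with $\partial(x,y)<d$.

**Theorem 5.** *For $1\le d\le n-3$, Construction 2 gives an $(n,d)$ cycle code of size at least*
$$\frac{(n-1)!}{4\sum_{h=0}^{d-1}\binom nh n^h\,\sigma_{n-h}} .$$

*Proof:* Fix $x$, and let $y\ne x$ satisfy $\partial(x,y)<d$. Then $F=x\cap y$ is a linear forest with a set $H$ of $h\le d-1$ isolated vertices and with $k\ge1$ other components.

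Let $x'$ be the cycle that visits the $n-h\ge4$ vertices outside $H$ in the order in which they appear on $x$. The forest $F-H$ is obtained from $x'$ by deleting $k$ pairwise disjoint edges. Given $h$ and $k$, there are thus at most $2\binom nh\binom{n-h-k}{k}$ possibilities for $F$. By (2), each of them lies in at most $n^h(k-1)!\,2^{k-1}$ Hamilton cycles.

Summing over $k$ and $h$, each step removes at most $2\sum_{h<d}\binom nh n^h\sigma_{n-h}$ cycles. The cycle $x$ itself is counted in the term $h=0$, $k=1$. ∎

Our last construction concerns $K_4$-codes. The code of [6] spends four vertices on each binary choice. We do better by letting the windows overlap, and by letting different choices use different numbers of vertices.

**Construction 3.** Let $g_1,\dots,g_r$ be paths in $K_n$ with $\ell_1,\dots,\ell_r<n$ vertices, such that $g_i\cup g_j$ contains a $K_4$ whenever $i\ne j$. For each $i$, take a largest $K_4$-code on the $n-\ell_i$ vertices outside $g_i$, and join each of its members end to end with $g_i$. The code consists of all the resulting Hamilton paths.

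**Theorem 6.** *Construction 3 gives a $K_4$-code of size $\sum_{i=1}^rM(n-\ell_i)$.*

*Proof:* If two of the paths have different prefixes, the union of the prefixes contains a $K_4$. If they have the same prefix, the union of their remaining parts contains one. In particular, the paths are all distinct. ∎

**Example 7.** Let $n\ge10$, and take
$$\begin{aligned}
g_1&=[1,2,3,4,5,6], & g_2&=[5,3,6,4,9,2,10],\\
g_3&=[9,10,4,2,5,3,8,7], & g_4&=[8,5,7,3,1,4,2,6,9].
\end{aligned}$$
Every two of these paths contain complementary windows:

| $(i,j)$ | window of $g_i$ | window of $g_j$ |
|---|---|---|
| $(1,2)$ | $[3,4,5,6]$ | $[5,3,6,4]$ |
| $(1,3)$ | $[2,3,4,5]$ | $[4,2,5,3]$ |
| $(1,4)$ | $[1,2,3,4]$ | $[3,1,4,2]$ |
| $(2,3)$ | $[4,9,2,10]$ | $[9,10,4,2]$ |
| $(2,4)$ | $[6,4,9,2]$ | $[4,2,6,9]$ |
| $(3,4)$ | $[5,3,8,7]$ | $[8,5,7,3]$ |

By Theorem 6, for all $n\ge10$,
$$M(n)\ge M(n-6)+M(n-7)+M(n-8)+M(n-9). \tag{3}$$

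## IV. Bounds

### A. Codes and Anticodes

For $d=1$, the anticode in the next theorem is essentially that of Körner and Muzi [8]. We include the proof, since we need general $d$.

**Theorem 8.** *Let $1\le d\le n-3$ and $k=\lfloor(n-d+1)/2\rfloor$. Then*
$$C(n,d)\le\frac{(n-1)!}{(k+d-2)!\,2^{k}} .$$
*In particular, $C(n,1)\le U_n/2$.*

*Proof:* Fix a linear forest $F$ on $[n]$ with $d-1$ isolated vertices and $k$ other components. Let $A$ be the set of Hamilton cycles containing $F$. By (2), $|A|=(k+d-2)!\,2^{k-1}$. For $x,y\in A$, only the isolated vertices of $F$ can have degree four in $x\cup y$, so $\partial(x,y)\le d-1$.

Let $\mathcal C$ be an $(n,d)$ cycle code, and relabel the vertices by a uniformly random permutation $\pi$. The set $\pi(A)$ contains at most one codeword. It contains any given cycle with probability $2|A|/(n-1)!$. Hence $2|A||\mathcal C|\le(n-1)!$, as claimed.

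For $d=1$ the bound equals $U_n\lfloor n/2\rfloor/n$. ∎

### B. Signed Anticodes

The proof of Theorem 8 associates with each cycle the indicator function of the relabeled anticodes containing it. Distinct codewords receive functions with disjoint supports. As in [9], orthogonality is all that the argument requires, and allowing negative values gives more freedom.

To use this freedom for $K_4$-codes, we first show that a pair of complementary windows cannot overlap another set that is consecutive in both paths.

**Lemma 9.** *Let $x$ and $y$ be Hamilton paths, and let $W$ be a window with vertex set $S$ such that $W\subseteq x$ and $\overline W\subseteq y$. If $S'\ne S$ is a set of four vertices that are consecutive in both $x$ and $y$, then $S\cap S'=\emptyset$.*

*Proof:* Write $W=[a,b,c,e]$, and suppose $S\cap S'\ne\emptyset$. The sets $S$ and $S'$ are distinct intervals of $x$ of equal length, so $S\cap S'$ is a proper initial or final segment of $W$. It is therefore one of
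$$\{a\},\ \{a,b\},\ \{a,b,c\},\ \{e\},\ \{c,e\},\ \{b,c,e\}.$$
By the same reasoning in $y$, it is a proper initial or final segment of $\overline W=[c,a,e,b]$, that is, one of
$$\{c\},\ \{a,c\},\ \{a,c,e\},\ \{b\},\ \{b,e\},\ \{a,b,e\}.$$
The two lists have no set in common, a contradiction. ∎

Let $a_n$ be the number of sets of pairwise vertex-disjoint windows in a path on $n$ vertices, including the empty set. Distinguishing whether the last vertex is covered, we get
$$a_0=a_1=a_2=a_3=1,\qquad a_n=a_{n-1}+a_{n-4}\quad(n\ge4). \tag{4}$$

**Theorem 10.** *For all $n\ge1$, $M(n)\le a_n$.*

*Proof:* Call a pair $\{W,\overline W\}$ of complementary windows of $K_n$ a *class*. In each class, assign $\varepsilon(W)=1$ to one member and $\varepsilon(\overline W)=-1$ to the other. A path contains at most one member of each class.

Consider the real inner-product space with an orthonormal basis $\{\mathbf e_T\}$ indexed by the sets $T$ of classes. For a set $J$ of windows, let $[J]$ be the set of their classes. To each Hamilton path $x$ we assign the vector
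$$\mathbf v_x=\sum_J\Big(\prod_{W\in J}\varepsilon(W)\Big)\mathbf e_{[J]},$$
where $J$ ranges over all sets of pairwise vertex-disjoint windows of $x$. Different sets $J$ give different basis vectors. Thus
$$\|\mathbf v_x\|^2=a_n,\qquad\langle\mathbf v_x,\mathbf e_\emptyset\rangle=1 .$$

Let $x$ and $y$ be distinct members of a $K_4$-code $\mathcal C$. Call a class $\omega$ *shared* if each of $x$ and $y$ contains a member of it. Put $s(\omega)=1$ if they contain the same member, and $s(\omega)=-1$ otherwise. Then
$$\langle\mathbf v_x,\mathbf v_y\rangle=\sum_T\prod_{\omega\in T}s(\omega), \tag{5}$$
where $T$ ranges over the sets of shared classes with pairwise disjoint vertex sets.

Since $x\cup y$ contains a $K_4$, some shared class $\omega_0$ has $s(\omega_0)=-1$. Any other shared class has a different vertex set, because $x$ has at most one window on a given set. By Lemma 9, that vertex set is disjoint from the vertex set of $\omega_0$. Adding or removing $\omega_0$ is therefore a sign-reversing involution on the terms of (5), and so $\langle\mathbf v_x,\mathbf v_y\rangle=0$.

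Bessel's inequality now gives
$$1=\|\mathbf e_\emptyset\|^2\ge\sum_{x\in\mathcal C}\frac{\langle\mathbf v_x,\mathbf e_\emptyset\rangle^2}{\|\mathbf v_x\|^2}=\frac{|\mathcal C|}{a_n},$$
as required. ∎

### C. Asymptotic Bounds

We now compare the constructions with the upper bounds, starting with the problem of Körner and Muzi.

**Theorem 11.** *For all $n\ge4$,*
$$n^{-5/2}e^{-\sqrt n/2}\,U_n\le P(n,1)\le C(n,1)\le\tfrac12U_n .$$
*Consequently, both $P(n,1)$ and $C(n,1)$ are equal to $\lfloor n/2\rfloor!\;2^{n/2+O(\sqrt n)}$.*

*Proof:* The inequalities follow from Theorem 4, inequality (1), and Theorem 8. For the last statement, note that $n!/(\lfloor n/2\rfloor!)^2=2^{n+O(\log n)}$. ∎

The lower bound exceeds that of [7] by a factor of $2^{n/4-o(n)}$. The next theorem determines the exponential factor for every $d=o(n)$, and the leading term when $d$ is linear in $n$.

**Theorem 12.** *Uniformly for $1\le d\le n-7$, both $\ln P(n,d)$ and $\ln C(n,d)$ are equal to*
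$$\frac{n-d}{2}\ln n-\frac n2+O\!\left(\sqrt n+d\ln\frac{en}{d}\right).$$

*Proof:* Replacing $d$ by $d+4$ changes the main term by $O(\ln n)$ and the error term by at most a constant factor. By (1), it therefore suffices to prove the estimate for $C(n,d)$ with $1\le d\le n-3$.

For the lower bound, let $h<d$. Lemma 3 and Stirling's formula give
$$\begin{aligned}
\ln\left(n^h\sigma_{n-h}\right)&\le h\ln n+\frac{n-h}{2}(\ln n-1)+O(\sqrt n)\\
&\le\frac{n+d}{2}\ln n-\frac n2+O(\sqrt n+d).
\end{aligned}$$
We also have $\sum_{h<d}\binom nh\le(en/d)^d$ and $\ln(n-1)!=n\ln n-n+O(\ln n)$. Substituting these into Theorem 5 gives the lower bound.

For the upper bound, the parameter $k$ of Theorem 8 satisfies $k=\frac{n-d}2+O(1)$. By Stirling's formula,
$$\begin{aligned}
\ln\left((k+d-2)!\,2^k\right)&\ge\frac{n+d}{2}\left(\ln\frac n2-1\right)+\frac{n-d}{2}\ln2-O(\ln n)\\
&=\frac{n+d}{2}\ln n-\frac n2-O(d+\ln n).
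\end{aligned}$$
Substituting this into Theorem 8 completes the proof. ∎

It remains to state the asymptotic form of the bounds on $K_4$-codes.

**Theorem 13.** *Let $\lambda=1.2065\ldots$ be the positive root of $\lambda^9=\lambda^3+\lambda^2+\lambda+1$, and let $\beta=1.3802\ldots$ be the positive root of $\beta^4=\beta^3+1$. Then for all $n\ge1$,*
$$\lambda^{n-9}\le M(n)\le\beta^n .$$

*Proof:* For $n\le9$ the lower bound holds because $M(n)\ge1$. For $n\ge10$ it follows by induction from (3), since $\lambda^{-6}+\lambda^{-7}+\lambda^{-8}+\lambda^{-9}=1$. Induction on (4) gives $a_n\le\beta^n$, so the upper bound follows from Theorem 10. ∎

Since $2^{1/4}<\lambda$ and $\beta<3/2$, neither bound of [6] gives the true growth rate of $M(n)$.

## V. Conclusion

For locally separated Hamilton paths and cycles, the code-anticode bound gives the correct answer up to a subexponential factor. This remains so when any sublinear number of vertices of degree four is required. Our codes for this problem are not explicit. We also do not know whether a loss of order $e^{c\sqrt n}$ is necessary, or whether $U_n$ can be attained up to a polynomial factor.

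For $K_4$-codes, signed anticodes improve on the tripartite anticodes, and overlapping windows improve on the block construction. The growth rate lies between $1.206$ and $1.381$, and its value remains open.
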